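\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\e}{\varepsilon}

\title[Critical thermal softening in adiabatic shear flows]{The critical thermal softening for global existence and blow-up in adiabatic shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35B44, 35A01, 35Q35, 74C10, 76A05}
\keywords{Adiabatic shear flow; Shear bands; Temperature dependent viscosity; Global existence; Blow-up}

\begin{abstract}
We study the adiabatic shearing of a material with stress $\sigma=\mu(\theta)v_x^n$ between two plates whose velocities are prescribed. For every $n>0$ and every smooth, positive, nonincreasing viscosity $\mu$, we prove that all classical solutions with positive shear rate are global in time if and only if $\int_1^\infty s^{n+1}\mu(s)^{1/n}\,ds=\infty$. For $\mu(\theta)=\theta^{-\alpha}$ the critical exponent is therefore $n(n+2)$, which equals $3$ in the Newtonian model of Dafermos and Hsiao. Above this exponent, there are arbitrarily small smooth perturbations of the uniform shear flow that blow up in finite time. When $n\ge1$, blow-up can occur only at the plates.
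\end{abstract}

\maketitle

\section{Introduction}
The following system is a basic model for the formation of shear bands:
\begin{equation}\label{model}
\begin{cases}
v_t=\sigma_x,\quad \theta_t=\sigma v_x,\quad \sigma=\mu(\theta)v_x^n, & x\in[0,1],\ t\ge0,\\
v(t,0)=0,\quad v(t,1)=1, & t\ge 0,\\
v(0,x)=v_0(x),\quad \theta(0,x)=\theta_0(x), & x\in[0,1].
\end{cases}
\end{equation}
Here $v$ is the velocity, $\theta$ the temperature and $\sigma$ the stress of a material sheared between two plates, and $n>0$ is the strain-rate sensitivity. Heat conduction is neglected, so no boundary condition is imposed on $\theta$. The viscosity $\mu$ decreases as the temperature rises, and the standard example is
\begin{equation}\label{power}
\mu(\theta)=\theta^{-\alpha},\qquad \alpha>0.
\end{equation}
Problem \eqref{model} has the \emph{uniform shear flows}, for which $v=x$ and $\theta$ depends only on $t$. For $n=1$, Dafermos and Hsiao \cite{DH} proved global existence and convergence to uniform shear for a class of viscosities that includes \eqref{power} with $\alpha<1$. Tzavaras \cite{Tz86} treated non-Newtonian materials with $\alpha<n$.

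Much less is known in the unstable range $\alpha>n$. If the boundary \emph{stress} is prescribed, solutions can blow up in finite time throughout this range \cite{Tz87}. With prescribed \emph{velocities}, the stress drops as a band forms, and this slows the heating. Bertsch, Peletier and Verduyn Lunel \cite{BPV} showed that a sufficiently large temperature perturbation produces a shear band as $t\to\infty$, provided that the solution is global; see the account in \cite[Section 2.2]{KOT}. The unstable range has also been studied without inertia \cite{MC}, by a combination of analysis and computation \cite{ELW}, and through self-similar localizing solutions on the whole line \cite{KOT,LKT}. To our knowledge, it has remained open for which viscosities the solutions of \eqref{model} exist for all time.

We answer this question for all $n>0$ and all smooth, positive, nonincreasing $\mu$. Global existence for all data, and blow-up for an open set of data, correspond respectively to
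$$\int_1^\infty s^{n+1}\mu(s)^{1/n}\,ds=\infty\qquad\text{and}\qquad \int_1^\infty s^{n+1}\mu(s)^{1/n}\,ds<\infty.$$
For \eqref{power}, the threshold for blow-up is thus $\alpha=n(n+2)$. It lies strictly above the threshold $\alpha=n$ for instability.

A formal computation explains the integral. Put $m=\mu^{1/n}$ and $\Phi=\int_1^\theta m(s)\,ds$, so that $\Phi_t=\sigma^{1+1/n}$. If inertia is neglected, as in \cite{MC}, then $\sigma$ is independent of $x$ and $\Phi_x$ is independent of $t$. If $\Phi_x=-1$, the constraint $\int_0^1v_x\,dx=1$ makes $\sigma^{1/n}$ comparable to $1/M$ once the wall temperature $M=\theta(t,0)$ is large. Hence $M^{n+1}m(M)M'$ is comparable to $1$, and $M$ becomes infinite in finite time exactly when the integral converges.

To treat the full problem we use two observations. The first is that $\Phi_{xx}-\frac{n+1}{2n}m(\theta)v_x^2$ is nondecreasing in time \emph{at every point}. The variable $\Phi$ and integrated energy identities of this kind are classical \cite{DH,Tz86,Tz87}. The pointwise form gives a bound for $\Phi_x$ that is uniform in time. The second is that the variation of the stress across the band is small enough to be summed over the dyadic scales of $\int_\theta^\infty m(s)\,ds$. This recovers the formal criterion without any doubling or regular variation hypothesis on $\mu$. \medskip

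\textbf{Notations}
\begin{itemize}[leftmargin=*]
\item Throughout, $n>0$, $\mu\in\mathcal C^3((0,\infty))$, $\mu>0$ and $\mu'\le0$. We write
$$m:=\mu^{1/n},\qquad p:=1+\tfrac1n,\qquad u:=v_x,\qquad\text{so that}\quad \sigma^{1/n}=m(\theta)u.$$
\item Data $(v_0,\theta_0)\in\mathcal C^4([0,1])\times\mathcal C^3([0,1])$ are \emph{admissible} if $v_0(0)=0$, $v_0(1)=1$, $v_0'>0$, $\theta_0>0$, and $\sigma_0:=\mu(\theta_0)(v_0')^n$ satisfies the compatibility condition $\sigma_0'(0)=\sigma_0'(1)=0$.
\item A solution is \emph{classical} if $\sigma$ and $\theta$ are positive and have one continuous derivative in $t$ and two in $x$, up to the boundary. Its maximal existence time is denoted by $T$; see Lemma \ref{local}. If $T<\infty$, we call $x_0$ a \emph{blow-up point} when $\theta$ is unbounded in every neighborhood of $(T,x_0)$.
\item The letter $C$ denotes positive constants independent of $t$ and $x$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The norm of $L^q(0,1)$ is $\|\cdot\|_q$.
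\end{itemize}

\textbf{Main results} \medskip

\begin{theorem}[\textbf{Global existence}]\label{thm:global}
Assume that
\begin{equation}\label{div}
\int_1^\infty s^{n+1}\mu(s)^{1/n}\,ds=\infty.
\end{equation}
Then, for all admissible data, \eqref{model} has a unique global classical solution.
\end{theorem}

\begin{example}
Condition \eqref{div} holds for \eqref{power} with $\alpha\le n(n+2)$, including the critical exponent. Suppose next that $\mu(\theta)=\theta^{-n(n+2)}\omega(1/\theta)$ for large $\theta$, where $\omega$ is a modulus of continuity. Then \eqref{div} says that $\omega^{1/n}$ violates the Dini condition:
$$\int_0^{s_0}\frac{\omega(s)^{1/n}}{s}\,ds=\infty\qquad\text{for small }s_0>0.$$
Dini thresholds at a critical power are also known for semilinear damped waves \cite{EGR}.
\end{example}

\begin{theorem}[\textbf{Blow-up}]\label{thm:blowup}
Assume that
\begin{equation}\label{conv}
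\int_1^\infty s^{n+1}\mu(s)^{1/n}\,ds<\infty.
\end{equation}
If admissible data satisfy
\begin{equation}\label{hot}
\inf_{0<x\le1}\ \frac1x\int_{\theta_0(x)}^{\theta_0(0)}m(s)\,ds>\frac p2\int_0^1m(\theta_0)(v_0')^2\,dx,
\end{equation}
then $T<\infty$, $\theta(t,0)\to\infty$ as $t\to T$, and $x=0$ is the only blow-up point. The set of such data is nonempty and is relatively open in the $\mathcal C^1\times\mathcal C^1$ topology.
\end{theorem}

\begin{example}
Condition \eqref{conv} holds for the following viscosities:
\begin{enumerate}
\item $\mu(\theta)=\theta^{-\alpha}$ with $\alpha>n(n+2)$;
\item $\mu(\theta)=\theta^{-n(n+2)}\big(\log(e+\theta)\big)^{-b}$ with $b>n$, whereas $0\le b\le n$ gives \eqref{div};
\item $\mu(\theta)=e^{-\alpha\theta}$ with $\alpha>0$.
\end{enumerate}
\end{example}

Condition \eqref{hot} forces $\theta_0'(0)<0$. When $n\ge1$, a temperature gradient at one of the plates is necessary for blow-up, whatever the viscosity.

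\begin{theorem}[\textbf{Location of blow-up}]\label{thm:location}
Let $n\ge1$ and let the data be admissible. Then no point of $(0,1)$ is a blow-up point. The point $0$ can be a blow-up point only if $\theta_0'(0)<0$, and the point $1$ only if $\theta_0'(1)>0$. In particular, the solution is global whenever $\theta_0'(0)\ge0\ge\theta_0'(1)$.
\end{theorem}

\begin{remark}
We make no claim of this kind for $n<1$. In the Newtonian case $n=1$, Theorems \ref{thm:global} and \ref{thm:location} also hold without the assumption $v_0'>0$; see Remark \ref{rem:sign}.
\end{remark}

For the power law, blow-up does not require a large initial inhomogeneity.

\begin{theorem}[\textbf{Blow-up near uniform shear}]\label{thm:small}
Let $\mu(\theta)=\theta^{-\alpha}$ with $\alpha>n(n+2)$, and let $\theta_c>0$ be a constant. There is a family of smooth admissible data, converging to $(x,\theta_c)$ in $\mathcal C^\infty([0,1])$, whose solutions blow up in finite time at $x=0$.
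\end{theorem}

\section{Proofs of main results}
\subsection{Global existence}
We begin with the local theory, which is standard; compare \cite{DH,Tz86}. For positive $\sigma$ and $\theta$, problem \eqref{model} is equivalent to
\begin{equation}\label{stress}
\sigma_t=n\,m(\theta)\sigma^{1-1/n}\sigma_{xx}+n\frac{m'(\theta)}{m(\theta)^2}\sigma^{p+1},\qquad
\theta_t=\frac{\sigma^p}{m(\theta)},\qquad \sigma_x|_{x=0,1}=0.
\end{equation}
Indeed, given the second equation, the first says that $u=\sigma^{1/n}/m(\theta)$ satisfies $u_t=\sigma_{xx}$. The velocity is recovered by integrating $u$, and
\begin{equation}\label{mass}
\int_0^1\frac{\sigma^{1/n}}{m(\theta)}\,dx=\int_0^1u\,dx=1.
\end{equation}
Note also that $\theta\ge\theta_*:=\min\theta_0>0$.

\begin{lemma}\label{local}
For admissible data there is a unique classical solution on a maximal interval $[0,T)$. It satisfies $\sigma\le\max\sigma_0$. If $T<\infty$, then $\theta$ is unbounded.
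\end{lemma}

\begin{proof}
Local existence needs only positive $\sigma_0\in\mathcal C^{5/2}$ and $\theta_0\in\mathcal C^2$, together with the compatibility condition. Given a positive $\sigma$ in the H\"older space $\mathcal C^{1/4,1/2}_{t,x}$, solve the second equation of \eqref{stress} for $\theta$. Insert both functions into the coefficient and the source term of the first equation. The Schauder estimates for the Neumann problem \cite[Chapter IV, Theorem 5.3]{LSU} bound the solution of this linear equation in $\mathcal C^{5/4,5/2}_{t,x}$, so Schauder's fixed point theorem applies on a short time interval. The function $\theta$ is $\mathcal C^2$ in $x$ by differentiable dependence on parameters. Uniqueness follows from the maximum principle and Gronwall's inequality.

Since $m'\le0$, the maximum principle gives $\sigma\le\max\sigma_0$. Suppose that $T<\infty$ and that $\theta$ is bounded. The source term in the first equation is then at least $-C\sigma$. Hence $\sigma\ge e^{-CT}\min\sigma_0$, and the equation is uniformly parabolic. Multiplying it by $-\sigma_{xx}$, we find that $\sigma$ is bounded in $H^1(0,1)$ and that $\sigma_{xx},\sigma_t\in L^2((0,T)\times(0,1))$. Thus $\sigma$ belongs to $\mathcal C^{1/4,1/2}_{t,x}$ up to time $T$, and so does $\theta$ by its equation. The Schauder estimates now give $\sigma(T,\cdot)\in\mathcal C^{5/2}$ and then $\theta(T,\cdot)\in\mathcal C^2$. The solution can therefore be continued, a contradiction.
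\end{proof}

The main a priori estimates concern the quantities
$$\Phi(t,x):=\int_1^{\theta(t,x)}m(s)\,ds,\qquad E(t):=\int_0^1m(\theta)u^2\,dx,\qquad D(t):=\int_0^1\big|\partial_x\sigma^{p/2}\big|^2\,dx.$$

\begin{lemma}\label{key}
Every classical solution has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item The values $\Phi_x(t,0)$ and $\Phi_x(t,1)$ do not depend on $t$.
\item The function $E$ is nonincreasing, and $\int_0^TD(t)\,dt\lesssim E(0)$.
\item We have $\frac p2m(\theta)u^2\le\Phi_{xx}+C$ on $[0,T)\times[0,1]$.
\item We have $|\Phi_x(t,x)-\Phi_x(0,x)|\le\frac p2E(0)$ on $[0,T)\times[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi_t=\sigma^p$, so (a) follows from the boundary condition in \eqref{stress}. Differentiating twice in $x$ and using $\sigma^{p-1}=m(\theta)u$ and $\sigma_{xx}=u_t$, we get
$$\Phi_{txx}=p(p-1)\sigma^{p-2}\sigma_x^2+p\,m(\theta)uu_t.$$
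Consequently,
\begin{equation}\label{identity}
\partial_t\Big(\Phi_{xx}-\frac p2m(\theta)u^2\Big)=\frac4{n+1}\big|\partial_x\sigma^{p/2}\big|^2-\frac p2m'(\theta)\theta_tu^2.
\end{equation}
Both terms on the right are nonnegative. Integration in $x$, together with (a), gives $\frac p2E'+\frac4{n+1}D\le0$, which proves (b). Integration in $t$ shows that $\Psi:=\Phi-\Phi(0,\cdot)$ satisfies
$$\Psi_{xx}\ge\frac p2m(\theta)u^2-\frac p2m(\theta_0)(v_0')^2\ge-\frac p2m(\theta_0)(v_0')^2.$$
The first inequality proves (c). Since $\Psi_x$ vanishes at both endpoints, integrating over $[0,x]$ gives $\Psi_x\ge-\frac p2E(0)$, and integrating over $[x,1]$ gives $\Psi_x\le\frac p2E(0)$. This is (d).
\end{proof}

Whenever $\int_1^\infty m(s)\,ds<\infty$, we set
$$Z(r):=\int_r^\infty m(s)\,ds,\qquad \Theta:=Z^{-1},\qquad z:=Z(\theta).$$
Then $\Theta$ is decreasing, $\Theta(0+)=\infty$, and
$$\Theta'=-\frac1{m(\Theta)},\qquad z_t=-\sigma^p,\qquad z_x=-\Phi_x.$$
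Fix an integer $k_0$ with $2^{-k_0}<Z(1)$, and put $\vartheta_k:=\Theta(2^{-k})$ for $k\ge k_0$.

\begin{lemma}\label{dyadic}
Suppose that $\int_1^\infty m(s)\,ds<\infty$. Then \eqref{conv} is equivalent to each of the conditions
$$\sum_{k\ge k_0}2^{-k}\vartheta_k^{n+1}<\infty\qquad\text{and}\qquad\sum_{k>k_0}2^{-k}(\vartheta_k-\vartheta_{k-1})^{n+1}<\infty.$$
\end{lemma}

\begin{proof}
The integral of $s^{n+1}m(s)$ over $[\vartheta_{k-1},\vartheta_k]$ lies between $2^{-k}\vartheta_{k-1}^{n+1}$ and $2^{-k}\vartheta_k^{n+1}$. So \eqref{conv} is equivalent to the first condition, which clearly implies the second. For the converse, write
$$2^{-\frac k{n+1}}(\vartheta_k-\vartheta_{k_0})=\sum_{k_0<j\le k}2^{-\frac{k-j}{n+1}}\cdot2^{-\frac j{n+1}}(\vartheta_j-\vartheta_{j-1})$$
and apply Young's convolution inequality in $\ell^{n+1}$.
\end{proof}

\begin{lemma}\label{zero}
If $T<\infty$, then $\int_1^\infty m(s)\,ds<\infty$, and $z(t,\cdot)$ decreases uniformly to a Lipschitz function $z(T,\cdot)\ge0$ as $t\to T$. The zero set of $z(T,\cdot)$ is nonempty and is the set of blow-up points.
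\end{lemma}

\begin{proof}
By Lemma \ref{local}, $\Phi_t=\sigma^p$ is bounded while $\theta$ is not. This gives the first assertion. The positive functions $z(t,\cdot)$ decrease in $t$ and are uniformly Lipschitz by Lemma \ref{key}(d), so they converge uniformly. The last assertion follows from $\theta=\Theta(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We suppose that $T<\infty$ and derive \eqref{conv}. Let $x_0$ be a zero of $z(T,\cdot)$, and let $L>0$ be a bound for $|z_x|$. For large $k$, define $t_k<T$ by $z(t_k,x_0)=2^{-k}$. Choose an interval $I_k\subset[0,1]$ of length $2^{-k}/L$ with $x_0$ as an endpoint.

For $t\ge t_k$ and $x\in I_k$ we have $z(t,x)\le2^{-k}+L|x-x_0|$. Since $m$ is nonincreasing, it follows that
$$\int_{I_k}\frac{dx}{m(\theta(t,x))}\ge\frac1L\int_{2^{-k}}^{2^{1-k}}\frac{dy}{m(\Theta(y))}=\frac{\vartheta_k-\vartheta_{k-1}}L.$$
By \eqref{mass}, the stress must be small somewhere in $I_k$:
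$$\min_{x\in I_k}\sigma(t,x)^{1/n}\le\frac L{\vartheta_k-\vartheta_{k-1}}.$$
The oscillation of $\sigma^{p/2}$ on $I_k$ is at most $(|I_k|D(t))^{1/2}$. Therefore
$$-z_t(t,x_0)=\sigma(t,x_0)^p\le2\Big(\frac L{\vartheta_k-\vartheta_{k-1}}\Big)^{n+1}+\frac{2^{1-k}}LD(t).$$
Integration over $[t_k,t_{k+1}]$ gives
$$2^{-k-1}\le2\Big(\frac L{\vartheta_k-\vartheta_{k-1}}\Big)^{n+1}(t_{k+1}-t_k)+\frac{2^{1-k}}L\int_{t_k}^TD(t)\,dt.$$
Since $t_k\to T$ and $D$ is integrable, the last term is at most $2^{-k-2}$ for large $k$. For these $k$,
$$2^{-k}(\vartheta_k-\vartheta_{k-1})^{n+1}\le8L^{n+1}(t_{k+1}-t_k).$$
The right-hand side is summable because $T<\infty$. Lemma \ref{dyadic} yields \eqref{conv}, contrary to \eqref{div}.
\end{proof}

\subsection{Blow-up result}
We first show that \eqref{hot} keeps the hottest point at the plate $x=0$.

\begin{lemma}\label{barrier}
Assume $\int_1^\infty m(s)\,ds<\infty$ and \eqref{hot}. Let $c>0$ be the difference of the two sides of \eqref{hot}. Then
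$$H(t,x):=\Theta\big(z(t,0)+cx\big)$$
is well defined, increasing in $t$ and decreasing in $x$. It satisfies
\begin{equation}\label{Hprop}
\theta\le H,\qquad H(t,0)=\theta(t,0),\qquad |H_x|=\frac c{m(H)},\qquad cx\le Z(H),
\end{equation}
and
\begin{equation}\label{lower}
\int_0^1\sigma^{1/n}|H_x|\,dx\ge c\qquad\text{for }0\le t<T.
\end{equation}
\end{lemma}

\begin{proof}
The integral on the left of \eqref{hot} equals $z(0,x)-z(0,0)$. By Lemma \ref{key}(d),
$$z(t,x)-z(t,0)\ge z(0,x)-z(0,0)-\frac p2E(0)x\ge cx.$$
Thus $0<z(t,0)+cx\le z(t,x)$, so $H$ is well defined and $\theta\le H$. The monotonicity and the other relations in \eqref{Hprop} follow from the definition. Since $1/m(\theta)\le1/m(H)$, \eqref{mass} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Put
$$M(t):=\theta(t,0),\qquad S(t):=\sigma(t,0),\qquad g(t):=M(t)S(t)^{1/n}.$$
Since $m(M)M'=S^p$, assumption \eqref{conv} gives
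\begin{equation}\label{budget}
\int_0^Tg^{n+1}\,dt=\int_0^TM^{n+1}m(M)M'\,dt\le A:=\int_{\theta_*}^\infty s^{n+1}m(s)\,ds<\infty.
\end{equation}
If $\sigma$ were independent of $x$, then \eqref{lower} would give $g\ge c$, and \eqref{budget} would bound $T$. We estimate the error made in replacing $\sigma$ by $S$ in two ways, depending on $n$.
\begin{itemize}[leftmargin=*]
\item \textbf{Case 1:} $0<n\le1$. Fix $t$ and put $w:=\sigma^{p/2}-S^{p/2}$. Then $w(0)=0$, $\|w_x\|_2^2=D$, and
$$\sigma^{1/n}\le(2S^p+2w^2)^{\frac1{n+1}}\le2S^{1/n}+2|w|^{\frac2{n+1}}.$$
Since $\int_0^1|H_x|\,dx\le M$, inequality \eqref{lower} implies
\begin{equation}\label{split}
c\le2g+2\int_0^1|w|^{\frac2{n+1}}|H_x|\,dx.
\end{equation}
For $k\ge k_0$ define
$$x_k:=\min\{1,2^{-k}/c\},\qquad w_k:=\int_0^{x_k}|w_x|\,dx,\qquad d_k:=\int_{x_{k+1}}^{x_k}w_x^2\,dx.$$
The Cauchy--Schwarz inequality gives $2^{k/2}w_k\lesssim\sum_{j\ge k}2^{-(j-k)/2}d_j^{1/2}$. By Young's convolution inequality,
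$$\sum_{k\ge k_0}2^kw_k^2\lesssim\sum_{k\ge k_0}d_k\le D.$$
On the set where $\vartheta_k<H\le\vartheta_{k+1}$, we have $x\le x_k$ by \eqref{Hprop}, and hence $|w|\le w_k$. The integral of $|H_x|$ over this set is at most $\vartheta_{k+1}$. On the set where $H\le\vartheta_{k_0}$ we use $w^2\le D$. With $a_k:=2^{-k/(n+1)}\vartheta_{k+1}$, H\"older's inequality for the conjugate exponents $n+1$ and $p$ yields
\begin{align*}
\int_0^1|w|^{\frac2{n+1}}|H_x|\,dx&\le\vartheta_{k_0}D^{\frac1{n+1}}+\sum_{k\ge k_0}(2^kw_k^2)^{\frac1{n+1}}a_k\\
&\lesssim\big(1+\|(a_k)\|_{\ell^p}\big)D^{\frac1{n+1}}.
\end{align*}
By Lemma \ref{dyadic}, $(a_k)\in\ell^{n+1}$. As $n\le1$, we have $p\ge n+1$, so $(a_k)\in\ell^p$. Thus \eqref{split} gives
$$1\lesssim g(t)^{n+1}+D(t)\qquad\text{for }0\le t<T.$$
Integrating and using \eqref{budget} and Lemma \ref{key}(b), we obtain $T\lesssim A+E(0)$.

\item \textbf{Case 2:} $n>1$. Put
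$$W:=\min\big\{M,H^{\frac n{n-1}}\big\},\qquad G:=W^{n-1}|H_x|.$$
The function $G$ is positive, continuous and nondecreasing in $t$. For every $\delta>0$,
$$\sigma^{1/n}\le\frac\delta W+\delta^{1-n}W^{n-1}\sigma,$$
as one sees by considering whether or not $\sigma^{1/n}\le\delta/W$. Moreover,
$$\int_0^1\frac{|H_x|}W\,dx\le1+\int_{\theta_*}^\infty r^{-\frac n{n-1}}\,dr<\infty.$$
Fixing $\delta$ small, we deduce from \eqref{lower} that
\begin{equation}\label{linearstress}
1\lesssim\int_0^1\sigma G\,dx.
\end{equation}
The momentum equation gives $\sigma=S+V_t$, where $V(t,x):=\int_0^xv(t,y)\,dy\in[0,x]$. The contribution of $S$ to \eqref{linearstress} is at most $SM^n=g^n$. For the contribution of $V_t$, integration by parts in time and the monotonicity of $G$ give
$$\int_0^tG(t',x)V_t(t',x)\,dt'\le G(t,x)V(t,x)\le xG(t,x).$$
By \eqref{Hprop} and Fubini's theorem,
$$\int_0^1xG\,dx\le\frac1c\int_0^1Z(H)H^n|H_x|\,dx\le\frac1c\int_{\theta_*}^\infty Z(r)r^n\,dr\le\frac A{c(n+1)}.$$
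We now integrate \eqref{linearstress} in time and use \eqref{budget}. For all $t<T$,
$$t\lesssim\int_0^tg^n\,dt'+A\le t^{\frac1{n+1}}A^{\frac n{n+1}}+A.$$
Hence $T<\infty$.
\end{itemize}

In both cases $\theta\le H\le M$ and $M$ is increasing, so Lemma \ref{local} gives $M(t)\to\infty$ as $t\to T$. The bound $\theta(t,x)\le\Theta(cx)$ for $x>0$ excludes any other blow-up point.

Both sides of \eqref{hot} are continuous in the $\mathcal C^1\times\mathcal C^1$ topology, so the condition is open. To construct data satisfying it, fix $0<b<Z(1)/2$ and, for $0<\delta<b$, set
$$\theta_0(x)=\Theta(\delta+bx),\qquad v_0(x)=\int_0^x\frac{s_\delta\,dy}{m(\theta_0(y))},\qquad s_\delta=\frac b{\Theta(\delta)-\Theta(\delta+b)}.$$
Then $v_0(1)=1$ and $\sigma_0=s_\delta^n$ is constant, so the data are admissible. The left-hand side of \eqref{hot} equals $b$. The right-hand side equals $\frac p2s_\delta$, which tends to zero as $\delta\to0$.
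\end{proof}

\subsection{Location of blow-up}
Here we use the pointwise estimate in Lemma \ref{key}(c).

\begin{proof}[Proof of Theorem \ref{thm:location}]
Let $T<\infty$. Assume that $x_0\in(0,1)$, or that $x_0=0$ and $\theta_0'(0)\ge0$, or that $x_0=1$ and $\theta_0'(1)\le0$. By Lemma \ref{zero}, it suffices to exclude $z(T,x_0)=0$. If this equality holds, the positive Lipschitz function
$$y(t):=\min_{0\le x\le1}\big(z(t,x)+(x-x_0)^2\big)$$
tends to zero as $t\to T$. Any minimizer $\xi=\xi(t)$ satisfies $(\xi-x_0)^2\le y(t)$. Thus, for $t$ close to $T$, either $\xi\in(0,1)$ or $\xi=x_0$ is an endpoint.

In the second case, the inward derivative of $z$ at $x_0$ is nonnegative by minimality. It is nonpositive by Lemma \ref{key}(a) and the assumption on $\theta_0'$, so it vanishes. In both cases we conclude that $z_{xx}(t,\xi)\ge-2$, that is, $\Phi_{xx}(t,\xi)\le2$. Lemma \ref{key}(c) then gives $m(\theta)u^2\le C$ at $(t,\xi)$. At this point,
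$$\sigma^p=m(\theta)^{\frac{n+1}2}\big(m(\theta)u^2\big)^{\frac{n+1}2}\lesssim m(\theta)\le m\big(\Theta(y(t))\big).$$
Here we used $n\ge1$, $m(\theta)\le m(\theta_*)$ and $z(t,\xi)\le y(t)$. For almost every $t$ we have $y'(t)=z_t(t,\xi)=-\sigma(t,\xi)^p$. Therefore, near $T$,
$$\frac d{dt}\Theta(y(t))=-\frac{y'(t)}{m(\Theta(y(t)))}\le C.$$
This contradicts $\Theta(y(t))\to\infty$.
\end{proof}

\begin{remark}\label{rem:sign}
If $n=1$, system \eqref{stress} is nondegenerate for $\sigma$ of either sign, so $v_0'$ may change sign. Lemmas \ref{local}--\ref{zero} remain valid, with $|\sigma|\le\max|\sigma_0|$ and $\sigma^{p/2}=\sigma$. Multiplying $u_t=\sigma_{xx}$ by $\tanh(\sigma/\delta)$, integrating and letting $\delta\to0$ gives $\|u(t,\cdot)\|_1\le\|v_0'\|_1$. This replaces \eqref{mass} in the proof of Theorem \ref{thm:global}, where one bounds $\min_{I_k}|\sigma|$. The proof of Theorem \ref{thm:location} is unchanged.
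\end{remark}

\subsection{Blow-up near uniform shear}
Let $\mu$ be given by \eqref{power} with $\alpha>n$, and put
$$\gamma:=\frac\alpha n>1,\qquad\beta:=\alpha+2-\gamma,\qquad\kappa:=\frac\alpha{\gamma-1}.$$
Then $m(\theta)=\theta^{-\gamma}$ and $z=\theta^{1-\gamma}/(\gamma-1)$, and \eqref{stress} becomes
\begin{equation}\label{powersystem}
\sigma_t=a\sigma_{xx}-\kappa\frac{\sigma^{p+1}}z,\qquad z_t=-\sigma^p,\qquad\text{where } a:=\frac{n\sigma}u.
\end{equation}
The next lemma shows that, at high temperature, a small slope of $z$ persists until it dominates $E$.

\begin{lemma}\label{persist}
There is a constant $\tau_*=\tau_*(n,\alpha)\ge1$ with the following property. Suppose that $t_1<T$, that $\tau_1:=\theta(t_1,0)\ge\tau_*$, and that $0<\e\tau_1^\gamma<4p$. Suppose also that, at time $t_1$,
\begin{equation}\label{entry}
\|z_x-\e\|_\infty\le\frac\e4,\qquad\|u-1\|_\infty\le\frac14,\qquad\|\sigma_x\|_2\le\e\tau_1^{-\beta}.
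\end{equation}
Then $(v,\theta)(t_2,\cdot)$ satisfies \eqref{hot} for some $t_2\in(t_1,T)$.
\end{lemma}

\begin{proof}
The constants in this proof depend only on $n$ and $\alpha$, and $\tau_*$ is taken large in terms of them. Put $\tau=\tau(t):=\theta(t,0)$. Let $J\subset[t_1,T)$ be the maximal interval starting at $t_1$ on which
\begin{equation}\label{bootstrap}
\|z_x-\e\|_\infty\le\frac\e2,\qquad\|u-1\|_\infty\le\frac12,\qquad\e\tau^\gamma\le4p.
\end{equation}
On $J$ we have $0\le z(t,x)-z(t,0)\le2\e\lesssim z(t,0)/\tau$. It follows that
\begin{equation}\label{sizes}
\theta=\tau\big(1+O(\tau^{-1})\big),\qquad z\approx\tau^{1-\gamma},\qquad\sigma\approx a\approx\frac{d\tau}{dt}\approx\tau^{-\alpha}.
\end{equation}
Multiply the first equation of \eqref{powersystem} by $-\sigma_{xx}$ and integrate by parts. Dropping a nonpositive term on the right, we obtain
$$\frac12\frac d{dt}\|\sigma_x\|_2^2+\int_0^1a\sigma_{xx}^2\,dx\le\kappa\int_0^1\frac{\sigma^{p+1}}{z^2}z_x\sigma_x\,dx\lesssim\e\tau^{-\alpha-\beta}\|\sigma_x\|_2.$$
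Since $\sigma_x(t,0)=0$, we have $\|\sigma_x\|_2\le\|\sigma_x\|_\infty\le\|\sigma_{xx}\|_2$. Using Young's inequality and taking $\tau$ as the time variable, we get, for some $c_0>0$,
$$\frac d{d\tau}\|\sigma_x\|_2^2+2c_0\|\sigma_{xx}\|_2^2\lesssim\e^2\tau^{-2\beta}.$$
We multiply by $\tau^{2\beta-2}$ and integrate. The derivative of this weight is absorbed when $|2\beta-2|\le c_0\tau_*$. With \eqref{entry}, this gives
\begin{equation}\label{weighted}
\tau^{2\beta-2}\|\sigma_x\|_2^2+c_0\int_{\tau_1}^\tau r^{2\beta-2}\|\sigma_{xx}\|_2^2\,dr\lesssim\frac{\e^2}{\tau_1}.
\end{equation}
From $z_{xt}=-p\sigma^{1/n}\sigma_x$, \eqref{sizes}, \eqref{weighted} and the Cauchy--Schwarz inequality,
$$\|z_x(t,\cdot)-z_x(t_1,\cdot)\|_\infty\lesssim\int_{\tau_1}^\tau r^{\beta-2}\|\sigma_{xx}\|_2\,dr\lesssim\frac\e{\tau_1}.$$
Also, \eqref{weighted} and \eqref{bootstrap} show that the oscillation of $\sigma(t,\cdot)$ is at most $C\e\tau^{1-\beta}\lesssim\tau^{-\alpha-1}$. Hence $u=\sigma^{1/n}\theta^\gamma$ satisfies $\max u/\min u=1+O(\tau^{-1})$, and \eqref{mass} gives $u=1+O(\tau^{-1})$.

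For large $\tau_*$, the first two inequalities of \eqref{bootstrap} are therefore strict on $J$. By \eqref{sizes} and the third inequality, $J$ is bounded and $\theta$ is bounded on $J$. Lemma \ref{local} then shows that $J=[t_1,t_2]$ with $t_2<T$ and $\e\tau(t_2)^\gamma=4p$. At this time,
$$\frac p2E(t_2)\le p\,\tau(t_2)^{-\gamma}=\frac\e4<\frac\e2\le\inf_{0<x\le1}\frac{z(t_2,x)-z(t_2,0)}x,$$
which is \eqref{hot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let bars denote the quantities belonging to the uniform shear flow with initial temperature $\theta_c$. Since $\bar\theta'=\bar\theta^{-\alpha}$, we can fix $t_1>0$ with $\bar\theta(t_1)>\tau_*$. We construct data for which \eqref{entry} holds at time $t_1$.

Let $P_0$ and $Q_0$ be smooth functions with $P_0(0)=P_0(1)=0$, to be chosen independently of $\e$. For small $\e>0$ set
$$z_0(x)=\bar z(0)+\e\int_0^xQ_0(y)\,dy,\qquad\sigma_0(x)=\lambda_\e\Big(\bar\sigma(0)+\e\int_0^xP_0(y)\,dy\Big).$$
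Put $\theta_0=\Theta(z_0)$ and $v_0(x)=\int_0^x\sigma_0^{1/n}\theta_0^\gamma\,dy$, and determine $\lambda_\e=1+O(\e)$ by the condition $v_0(1)=1$. These data are smooth and admissible, and they converge to $(x,\theta_c)$ in $\mathcal C^\infty$.

Since $\bar\sigma_{xx}=0$, the maximum principle and Gronwall's inequality give
$$|\sigma-\bar\sigma|+|z-\bar z|=O(\e)\qquad\text{on }[0,t_1]\times[0,1]$$
as long as the solution exists. In particular, $T>t_1$ for small $\e$ by Lemma \ref{local}. Differentiating \eqref{powersystem} in $x$, we see that $P:=\sigma_x/\e$ and $Q:=z_x/\e$ solve, in the weak sense,
\begin{equation}\label{PQ}
P_t=(aP_x)_x-b_1P+b_2Q,\qquad Q_t=-b_3P,\qquad P|_{x=0,1}=0,
\end{equation}
with data $(\lambda_\e P_0,Q_0)$ and coefficients
$$b_1=\kappa(p+1)\frac{\sigma^p}z,\qquad b_2=\kappa\frac{\sigma^{p+1}}{z^2},\qquad b_3=p\sigma^{1/n}.$$
As $\e\to0$, the coefficients $a,b_1,b_2,b_3$ converge uniformly to positive functions of $t$ alone. Let $(\bar P,\bar Q)$ solve \eqref{PQ} with these limiting coefficients and with data $(P_0,Q_0)$. The $L^2$ energy estimate for the difference of the two systems shows that
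$$P\to\bar P\quad\text{in }\ \mathcal C([0,t_1],L^2)\cap L^2((0,t_1),H_0^1).$$
The second equation of \eqref{PQ} then gives $Q\to\bar Q$ uniformly. Thus \eqref{entry} holds for all small $\e$, provided that
\begin{equation}\label{target}
\|\bar Q(t_1,\cdot)-1\|_\infty<\frac14,\qquad\|\bar P(t_1,\cdot)\|_2<\bar\theta(t_1)^{-\beta}.
\end{equation}

To arrange \eqref{target}, let $(P^*,Q^*)$ solve the limiting system with data $(0,1)$. Then $P^*(t_1,\cdot)\in L^2$ and $Q^*(t_1,\cdot)-1\in H_0^1$. The sine series of the first function converges in $L^2$, and that of the second converges uniformly. Let $(P_N,Q_N)$ be their $N$-th partial sums.

The limiting coefficients do not depend on $x$. Each mode $\sin(j\pi x)$ therefore evolves by a linear $2\times2$ system of ordinary differential equations, which can be solved backward in time. So there is a pair of sine polynomials whose evolution equals $-(P_N,Q_N)$ at time $t_1$. Let $(P_0,Q_0)$ be the sum of this pair and $(0,1)$. By linearity, \eqref{target} holds when $N$ is large.

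For all small $\e$, Lemma \ref{persist} now gives a time $t_2<T$ at which \eqref{hot} holds. Since $\alpha>n(n+2)$, condition \eqref{conv} is satisfied. The proof of Theorem \ref{thm:blowup}, started at time $t_2$, shows that the solution blows up in finite time at $x=0$.
\end{proof}

\end{document}
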